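\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}

\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Norm}{\mathcal{N}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\ab}{\overline{\alpha}}
\newcommand{\gb}{\overline{\gamma}}
\newcommand{\eb}{\overline{\eta}}
\newcommand{\mb}[1]{\mathbf{#1}}

\title{State Evolution of Plug-in Vector AMP: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vector approximate message passing (VAMP) estimates a signal from linear measurements by alternating a linear estimator with a plug-in denoiser. Fletcher, Rangan, Sarkar and Schniter gave a state evolution theorem for VAMP with right rotationally invariant matrices and non-separable Lipschitz denoisers. We give a short proof that computes no correlations between iterations. The errors stay near the ranges of two thin Gaussian matrices, and a vector in such a range is nearly Gaussian however it is selected. The printed theorem needs two repairs, and we show by example that it fails without them. Its error formula presupposes matched parameters, and its limit for the divergence needs an extra condition when the denoiser is asymptotically a multiple of the identity plus a constant.
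\end{abstract}

\section{Introduction}

Consider recovering $\mb x^0\in\R^N$ from
\begin{equation}\label{eq:model}
\mb y=\mb A\mb x^0+\mb w,
\end{equation}
with $\mb A$ known and $\mb w$ Gaussian noise. For large i.i.d.\ Gaussian $\mb A$, the error of approximate message passing (AMP) \cite{DMM} follows a scalar recursion, the \emph{state evolution} (SE) \cite{BM}, even if the denoiser is not separable \cite{BMN}. VAMP \cite{RSF} and its relatives \cite{MP,Tak} have an SE for right rotationally invariant $\mb A$. Our subject is the extension of that SE to non-separable denoisers, which is Theorem~1 of Fletcher, Rangan, Sarkar and Schniter \cite{FRSS}.

That theorem describes one iteration at a time, but its proof describes all iterations jointly. Using the conditioning method of \cite{Bolt,BM}, it finds the limiting Gram matrix of the past iterates, inverts it, and regresses each new iterate on the old ones. The closest later work is by \c{C}akmak et al.\ \cite{Cak}. They eliminate the Haar matrix with the Householder Dice representation \cite{Lu} and compare the resulting dynamics inductively with a mean-field process. They obtain finite-sample bounds for an algorithm in which the empirical divergence is replaced by its expectation. Other recent approaches are conditioning for row-separable denoisers \cite{LAP}, diagram expansions \cite{GJKP} and, for Gaussian matrices, coupling to a process with a recursively defined covariance \cite{Ree}.

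Here we build no limiting process. We extract from $\mb A$ two Gaussian matrices $\mb G_1,\mb G_2$ with a fixed number of columns, one for each half of the algorithm, and repeat two observations:
\begin{enumerate}[(i)]
\item If the error entering one half is near the range of its matrix, then the error leaving it is nearly orthogonal to that range.
\item This orthogonality places the error entering the other half near the range of the other matrix.
\end{enumerate}
The position of the error within the range is random and need not converge. We never locate it, because a thin Gaussian matrix stays nearly Gaussian under \emph{any} data-dependent rotation of its columns (Lemma~\ref{lem:rot}). Consequently the proof has no covariance recursion, Gram inverse or rank condition.

Several ingredients are borrowed. Revealing a Haar matrix one direction at a time (Lemma~\ref{lem:haar}) is the conditioning method, in the form used in \cite{Lu,Cak}. For separable AMP with Gaussian matrices, Li and Wei \cite{LW} write the iterates as randomly weighted sums of Gaussian vectors and bound the Wasserstein distance of such a sum from a Gaussian. Lemma~\ref{lem:rot} is an almost sure, matrix version of that bound. Our step is to apply it to the whole matrix, including columns that the algorithm has not yet reached. Gaussianity, the error formula and the orthogonality in (i) then follow together.

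The theorem and the two repairs are stated in Section~\ref{sec:lsl}. Appendices~\ref{app:prelim} and~\ref{app:main}, consisting of two lemmas and one induction, replace the eight lemmas and the auxiliary theorem of \cite{FRSS}. Appendix~\ref{app:div} proves a limit that is not justified in \cite{FRSS}, and Appendix~\ref{app:ex} contains the counterexamples.

\section{Review of Vector AMP}

For $\mb a,\mb b\in\R^N$ we write $\ip{\mb a,\mb b}=\mb a\T\mb b/N$ and $|\mb a|=\|\mb a\|/\sqrt N$. The divergence $\ip{\nabla\mb g}$ is the trace of the Jacobian divided by $N$. VAMP uses a denoiser $\mb g_1$ and the linear estimator
\[
\mb g_2(\mb r,\gamma)=(\gamma_w\mb A\T\mb A+\gamma\mb I)^{-1}(\gamma_w\mb A\T\mb y+\gamma\mb r),
\]
where $\gamma_w>0$ is the postulated noise precision. Its half-iterations are indexed by $ik=10,20,11,21,\dots$, and $ik+$ denotes the successor of $ik$. Starting from $(\mb r_{10},\gamma_{10})$, it computes
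\begin{equation}\label{eq:vamp}
\begin{gathered}
\hat{\mb x}_{ik}=\mb g_i(\mb r_{ik},\gamma_{ik}),\qquad
\alpha_{ik}=\ip{\nabla\mb g_i(\mb r_{ik},\gamma_{ik})},\qquad
\eta_{ik}=\gamma_{ik}/\alpha_{ik},\\
\gamma_{ik+}=\eta_{ik}-\gamma_{ik},\qquad
\mb r_{ik+}=\frac{\hat{\mb x}_{ik}-\alpha_{ik}\mb r_{ik}}{1-\alpha_{ik}}.
\end{gathered}
\end{equation}
The algorithm presupposes that $\mb g_1(\cdot,\gamma_{1k})$ is differentiable at $\mb r_{1k}$. If a step calls for a division by zero or a singular inverse, we set its output to zero. The proof shows that this affects only finitely many $N$.

\section{Conditions on the Non-Separable Denoiser}

Unless stated otherwise, limits are almost sure as $N\to\infty$. We write $\mb a\approx\mb b$ if $|\mb a-\mb b|\to0$, and use this notation column by column for matrices. It is the relation written $\mb a=\mb b+O(1/\sqrt N)$ in \cite{FRSS}. A sequence $\mb a$ is \emph{bounded} if $\limsup|\mb a|<\infty$. The next two definitions and the assumption are those of \cite{FRSS}.

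\begin{definition}\label{def:lip}
The denoiser is \emph{uniformly Lipschitz} if, with constants independent of $N$,
\[
|\mb g_1(\mb r,\gamma)-\mb g_1(\mb r',\gamma')|\le(L_1+L_2|\gamma-\gamma'|)\,|\mb r-\mb r'|+L_3|\gamma-\gamma'|.
\]
\end{definition}

\begin{definition}\label{def:conv}
Let $[\mb z_1\ \mb z_2]$ be independent of the signal, with i.i.d.\ $\Norm(0,\bm\Sigma)$ rows and $\bm\Sigma\succ0$. Put $\mb o_j=\mb g_1(\mb x^0+\mb z_j,\gamma_j)$. The signal and denoiser are \emph{convergent under Gaussian noise} if, for all such noises and all $\gamma_1,\gamma_2$, the quantities
\[
\ip{\mb o_1,\mb o_2},\quad \ip{\mb o_1,\mb x^0},\quad \ip{\mb x^0,\mb z_1},\quad |\mb x^0|^2,\quad
\ip{\nabla\mb g_1(\mb x^0+\mb z_1,\gamma_1)}
\]
converge to constants that are continuous in $(\bm\Sigma,\gamma_1,\gamma_2)$, and $\ip{\mb o_1,\mb z_2}/\Sigma_{12}$ has the same limit as the divergence when $\Sigma_{12}\ne0$.
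\end{definition}

\begin{assumption}\label{as}
The denoiser is uniformly Lipschitz, and the signal and denoiser are convergent under Gaussian noise.
\end{assumption}

Let $\mb z,\mb z'\sim\Norm(0,\tau\mb I)$, $\tau>0$, be independent of each other and of the signal. The \emph{error} and \emph{sensitivity} functions of the denoiser are
\begin{equation}\label{eq:EA1}
\Ec_1(\gamma,\tau)=\lim|\mb g_1(\mb x^0+\mb z,\gamma)-\mb x^0|^2,\qquad
\Ac_1(\gamma,\tau)=\lim\ip{\nabla\mb g_1(\mb x^0+\mb z,\gamma)}.
\end{equation}
The first limit exists by Definition~\ref{def:lip}, on letting $\mb z_2$ approach $\mb z_1$ in Definition~\ref{def:conv}.

\begin{definition}\label{def:reg}
The denoiser is \emph{non-scalar} at $(\gamma,\tau)$ if
\[
\lim\big|\mb g_1(\mb x^0+\mb z,\gamma)-\mb g_1(\mb x^0+\mb z',\gamma)-\Ac_1(\gamma,\tau)(\mb z-\mb z')\big|^2>0.
\]
It has \emph{stable divergence} at $(\gamma,\tau)$ if $\ip{\nabla\mb g_1(\mb r,\gamma')}\to\Ac_1(\gamma,\tau)$ whenever $\mb r\approx\mb x^0+\mb z$ and $\gamma'\to\gamma$.
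\end{definition}

\paragraph{Non-Scalar Denoisers.} The displayed limit exists under Assumption~\ref{as}. It vanishes only if the denoiser acts asymptotically as $\mb r\mapsto a\mb r+\mb b$, with $a$ a scalar and $\mb b$ not depending on the noise. For example, with an i.i.d.\ signal, every non-affine separable denoiser is non-scalar. So is convolution with any fixed finite filter other than a multiple of the unit impulse.

\paragraph{Stable Divergence.} A denoiser that is exactly $a\mb r+\mb b$ has stable divergence. So does any denoiser whose divergence is uniformly continuous in $(\mb r,\gamma)$, uniformly in $N$. The proof in \cite[Appendix~D]{FRSS} uses stability and attributes it to Definition~\ref{def:lip}. However, a Lipschitz bound gives no continuity of the derivative.

\section{Large System Limit Analysis}\label{sec:lsl}

\subsection{System Model}

We use the model of \cite{FRSS}. In \eqref{eq:model}, $\mb A=\mb U\,\mathrm{diag}(\mb s)\mb V\T$, where $\mb U$ is orthogonal, $\mb V$ is Haar distributed on the $N\times N$ orthogonal matrices, and the $s_n$ are i.i.d.\ copies of a variable $s\in[0,s_{\max}]$. Zero singular values account for rectangular matrices. The noise is $\mb w\sim\Norm(0,\gamma_{w0}^{-1}\mb I)$, and $\bm\xi=\mb U\T\mb w$ has the same law. The initialization satisfies
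\[
\mb r_{10}-\mb x^0\sim\Norm(0,\tau_{10}\mb I),\qquad \gamma_{10}\to\gb_{10},
\]
with $\tau_{10}>0$, as \eqref{eq:EA1} requires. The sequences $\mb x^0,\mb s,\bm\xi$ are independent. Let $W$ collect $(\mb x^0,\mb s,\bm\xi,\gamma_{10})$ for all $N$. We take $W$, $\mb V$ and the initial error to be independent, and enlarge the probability space when needed.

For the linear estimator, the error and sensitivity functions are
\begin{equation}\label{eq:EA2}
\Ec_2(\gamma,\tau)=\E\,\frac{\gamma_w^2s^2/\gamma_{w0}+\gamma^2\tau}{(\gamma_ws^2+\gamma)^2},\qquad
\Ac_2(\gamma,\tau)=\E\,\frac{\gamma}{\gamma_ws^2+\gamma}.
\end{equation}

\subsection{State Evolution of VAMP}

The errors of interest are $\mb p_k=\mb r_{1k}-\mb x^0$ and $\mb q_k=\mb V\T(\mb r_{2k}-\mb x^0)$. The SE starts from $(\gb_{10},\tau_{10})$ and reads
\begin{equation}\label{eq:se}
\ab_{ik}=\Ac_i(\gb_{ik},\tau_{ik}),\quad
\eb_{ik}=\frac{\gb_{ik}}{\ab_{ik}},\quad
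\gb_{ik+}=\eb_{ik}-\gb_{ik},\quad
\tau_{ik+}=\frac{\Ec_i(\gb_{ik},\tau_{ik})-\ab_{ik}^2\tau_{ik}}{(1-\ab_{ik})^2}.
\end{equation}

\begin{theorem}\label{thm}
Let Assumption~\ref{as} hold, and let $\ab_{1k}\in(0,1)$ and $\gb_{ik}>0$ for all $i,k$. Suppose that the denoiser is non-scalar at all the points $(\gb_{1k},\tau_{1k})$, or else has stable divergence at all of them. Then, for each fixed $k$ and $i=1,2$:
\begin{enumerate}[(a)]
\item $\mb p_k\approx\tilde{\mb p}_k$ and $\mb q_k\approx\tilde{\mb q}_k$, where $\tilde{\mb p}_k\sim\Norm(0,\tau_{1k}\mb I)$ and $\tilde{\mb q}_k\sim\Norm(0,\tau_{2k}\mb I)$ are each independent of $W$.
\item Almost surely,
\[
\frac1N\|\hat{\mb x}_{ik}-\mb x^0\|^2\to\Ec_i(\gb_{ik},\tau_{ik}),\qquad
(\alpha_{ik},\eta_{ik},\gamma_{ik})\to(\ab_{ik},\eb_{ik},\gb_{ik}).
\]
\item The limiting error equals $1/\eb_{ik}$ in the matched case, that is, when $\gamma_w=\gamma_{w0}$, $\tau_{10}=1/\gb_{10}$ and $\Ec_1(\gamma,1/\gamma)=\Ac_1(\gamma,1/\gamma)/\gamma$ for $\gamma>0$.
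\end{enumerate}
\end{theorem}
\begin{proof} See Appendix~\ref{app:main}. \end{proof}

The statement printed in \cite{FRSS} differs in two ways. It gives the error as $1/\eb_{ik}$ without matching, and it has no condition like Definition~\ref{def:reg}. In that form it is false.

\begin{proposition}\label{prop}
There are smooth denoisers satisfying all the hypotheses of \cite[Theorem~1]{FRSS} for which
\begin{enumerate}[(a)]
\item $|\hat{\mb x}_{10}-\mb x^0|^2$ has a limit different from $1/\eb_{10}$; or
\item $\alpha_{12}$ does not converge to $\ab_{12}$, even in probability.
\end{enumerate}
\end{proposition}
\begin{proof} See Appendix~\ref{app:ex}. \end{proof}

The argument of \cite{FRSS} needs both a stable divergence and nonsingular limiting Gram matrices. Theorem~\ref{thm} removes the second requirement, and removes the first for every non-scalar denoiser.

\section{Conclusions}

The SE of plug-in VAMP follows from knowing only the length of each error and a Gaussian subspace that nearly contains it. The proof does not identify the joint law of different iterations, which the theorem does not ask for. Definition~\ref{def:reg} is used only to show that $\alpha_{1k}\to\ab_{1k}$, so it can be dropped if the algorithm uses $\ab_{1k}$ in place of the empirical divergence.

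\begin{thebibliography}{99}\small
\bibitem{DMM} D.~Donoho, A.~Maleki and A.~Montanari, ``Message-passing algorithms for compressed sensing,'' \emph{Proc.\ Natl.\ Acad.\ Sci.}, vol.~106, 2009.
\bibitem{BM} M.~Bayati and A.~Montanari, ``The dynamics of message passing on dense graphs, with applications to compressed sensing,'' \emph{IEEE Trans.\ Inf.\ Theory}, vol.~57, 2011.
\bibitem{BMN} R.~Berthier, A.~Montanari and P.-M.~Nguyen, ``State evolution for approximate message passing with non-separable functions,'' arXiv:1708.03950.
\bibitem{RSF} S.~Rangan, P.~Schniter and A.~K.~Fletcher, ``Vector approximate message passing,'' \emph{IEEE Trans.\ Inf.\ Theory}, vol.~65, 2019.
\bibitem{MP} J.~Ma and L.~Ping, ``Orthogonal AMP,'' \emph{IEEE Access}, vol.~5, 2017.
\bibitem{Tak} K.~Takeuchi, ``Rigorous dynamics of expectation-propagation-based signal recovery from unitarily invariant measurements,'' \emph{IEEE Trans.\ Inf.\ Theory}, vol.~66, 2020.
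\bibitem{FRSS} A.~K.~Fletcher, S.~Rangan, S.~Sarkar and P.~Schniter, ``Plug-in estimation in high-dimensional linear inverse problems: A rigorous analysis,'' arXiv:1806.10466.
\bibitem{Bolt} E.~Bolthausen, ``An iterative construction of solutions of the TAP equations for the Sherrington--Kirkpatrick model,'' \emph{Comm.\ Math.\ Phys.}, vol.~325, 2014.
\bibitem{Cak} B.~\c{C}akmak, H.~Yan, A.~Fengler, G.~Caire and L.~Liu, ``An orthogonal approximate message passing framework for multiuser communications,'' arXiv:2606.26777.
\bibitem{Lu} Y.~M.~Lu, ``Householder Dice: A matrix-free algorithm for simulating dynamics on Gaussian and random orthogonal ensembles,'' arXiv:2101.07464.
\bibitem{LAP} S.~X.~Liu, T.~Adhikari and P.~Pandit, ``Precise asymptotics of non-convex M-estimators,'' arXiv:2611.30798.
\bibitem{GJKP} N.~Gorini, C.~Jones, D.~Kunisky and L.~Pesenti, ``Universality of first-order methods on random and deterministic matrices,'' arXiv:2604.11729.
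\bibitem{Ree} G.~Reeves, ``Dimension-free bounds for generalized first-order methods via Gaussian coupling,'' arXiv:2508.10782.
\bibitem{LW} G.~Li and Y.~Wei, ``A non-asymptotic framework for approximate message passing in spiked models,'' arXiv:2208.03313.
\bibitem{Mau} B.~Maurey, ``Some deviation inequalities,'' \emph{Geom.\ Funct.\ Anal.}, vol.~1, 1991.
\bibitem{Led} M.~Ledoux, \emph{The Concentration of Measure Phenomenon}. AMS, 2001.
\bibitem{Str} V.~Strassen, ``The existence of probability measures with given marginals,'' \emph{Ann.\ Math.\ Statist.}, vol.~36, 1965.
\bibitem{Ram} R.~Ramer, ``On nonlinear transformations of Gaussian measures,'' \emph{J.\ Funct.\ Anal.}, vol.~15, 1974.
\bibitem{CCLZ} F.~Chen, S.~Chewi, J.~Lu and M.~S.~Zhang, ``Sharp Gaussian divergence and Bernstein--Markov inequalities,'' arXiv:2609.32851.
\end{thebibliography}

\bigskip
\noindent{\bf\Large Supplementary Material}
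\appendix

\section{Preliminary Results}\label{app:prelim}

We quote two classical results.

\emph{Gaussian concentration} \cite{Mau,Led}. Let $\nu$ be a standard Gaussian measure, and let $B^r$ be the closed Euclidean $r$-neighborhood of a closed set $B$. Then $\nu(B)(1-\nu(B^r))\le e^{-r^2/4}$. Also, a real $L$-Lipschitz function deviates from its $\nu$-mean by more than $r$ with probability at most $2e^{-r^2/(2L^2)}$.

\emph{Strassen's theorem} \cite[Theorem~11]{Str}. Let $\mu,\mu'$ be laws on a Polish space, let $R$ be a closed set of pairs, and put $R(B)=\{y:(x,y)\in R\text{ for some }x\in B\}$. If $\mu(B)\le\mu'(R(B))+\epsilon$ for all closed $B$, then some coupling of $\mu$ and $\mu'$ gives $R$ probability at least $1-\epsilon$.

Call an $N\times K$ matrix, with $K$ fixed, \emph{standard} if for each $N$ it has i.i.d.\ $\Norm(0,1)$ entries and is independent of $W$. We also use that $\ip{\mb z,\mb a}\to0$ when $\mb a$ is bounded and, for each $N$, independent of $\mb z\sim\Norm(0,\mb I)$.

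\begin{lemma}\label{lem:rot}
Let $\mb G$ be standard, and let $\mb O$ be a random $K\times K$ orthogonal matrix with arbitrary dependence on all other variables. Then $\mb G\mb O\approx\mb Z$ for some standard $\mb Z$.
\end{lemma}
\begin{proof}
Round $\mb O$ to a point $\hat{\mb O}$ of a fixed $1/N$-net of the orthogonal group, of size $n\le(C_KN)^{K^2}$. Then $\mb G\hat{\mb O}\approx\mb G\mb O$. Each fixed rotation of $\mb G$ has law $\nu$ given $W$, so a union bound gives $\P(\mb G\hat{\mb O}\in B\mid W)\le n\,\nu(B)$. Bounding a minimum by a geometric mean,
\[
\P(\mb G\hat{\mb O}\in B\mid W)-\nu(B^r)\le\min\{n\,\nu(B),\,1-\nu(B^r)\}\le\sqrt n\,e^{-r^2/8}.
\]
Apply Strassen's theorem to the law of $(W,\mb G\hat{\mb O})$ and to $\mathrm{law}(W)\otimes\nu$, where $R$ requires equal values of $W$ and matrices within Frobenius distance $r$. Its hypothesis is the last display, averaged over $W$. We obtain a standard $\mb Z$ with $\P(\|\mb G\hat{\mb O}-\mb Z\|_F>r)\le\sqrt n\,e^{-r^2/8}$. Take $r=N^{1/4}$ and use the Borel--Cantelli lemma.
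\end{proof}

Next let $\mb V$ be Haar and independent of a $\sigma$-field $\Fc_0\supseteq\sigma(W)$. For $t=1,\dots,2K$, a \emph{query} $\mb m_t$ is chosen measurably from $\Fc_0$ and the earlier answers. Its \emph{answer} is $\mb e_t=\mb V\mb m_t$ for odd $t$ and $\mb e_t=\mb V\T\mb m_t$ for even $t$.

\begin{lemma}\label{lem:haar}
There are standard $N\times K$ matrices $\mb G_1,\mb G_2$, independent of $\Fc_0$, with the following property. Let $i=1$ if $t$ is odd and $i=2$ if $t$ is even. If $|\mb m_t|^2\to\tau$ and $\mb G_{3-i}\T\mb m_t/N\to0$, then $\mb e_t\approx\mb G_i\mb c$ for a random $\mb c\in\R^K$ with $\|\mb c\|^2\to\tau$.
\end{lemma}
\begin{proof}
We build two $\ip{\cdot,\cdot}$-orthonormal sequences with $\mb V\mb a_t=\mb b_t$. For odd $t$, choose $\mb a_t$ by a Gram--Schmidt step so that $\mb m_t\in\mathrm{span}(\mb a_1,\dots,\mb a_t)$, and set $\mb b_t=\mb V\mb a_t$. If $\mb m_t$ is already in the earlier span, choose the new direction by any fixed measurable rule. Let $\bm\Pi_t$ project onto $\mathrm{span}(\mb b_1,\dots,\mb b_{t-1})$, and put
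\[
\bm\zeta_t=\frac{\chi_t}{\sqrt N}\,\mb b_t+\bm\Pi_t\bm\omega_t,
\]
with fresh independent variables $\bm\omega_t\sim\Norm(0,\mb I)$ and $\chi_t$, the latter chi-distributed with $N-t+1$ degrees of freedom. For even $t$, exchange $\mb a$ with $\mb b$ and $\mb V$ with $\mb V\T$. Let $\Fc_t$ be generated by $\Fc_0$ and the variables of the first $t$ steps. It determines the first $t$ answers.

A uniformly random isometry sends a given unit vector to a uniform unit vector. Given that image, it remains uniform between the orthogonal complements, because its law is invariant under rotations that fix the given vector. By induction, given $\Fc_{t-1}$, the matrix $\mb V$ is uniform subject to $\mb V\mb a_j=\mb b_j$ for $j<t$. For odd $t$, the vector $\mb b_t$ is therefore uniform on the unit sphere of $\ker\bm\Pi_t$. Hence $\bm\zeta_t\sim\Norm(0,\mb I)$ independently of $\Fc_{t-1}$, and $\bm\zeta_t\approx\mb b_t$ by chi-square tail bounds. The same holds for even $t$, with $\bm\zeta_t\approx\mb a_t$.

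Set $\mb G_1=[\bm\zeta_1\ \bm\zeta_3\ \cdots]$ and $\mb G_2=[\bm\zeta_2\ \bm\zeta_4\ \cdots]$. For odd $t$,
\begin{equation}\label{eq:expand}
\mb e_t=\sum_{j\le t}\ip{\mb a_j,\mb m_t}\,\mb b_j,
\end{equation}
and the squared coefficients sum to $|\mb m_t|^2$. For even $j$ we have $\mb a_j\approx\bm\zeta_j$, so the coefficient tends to zero by hypothesis. For odd $j$ we have $\mb b_j\approx\bm\zeta_j$. Let $\mb c$ list the coefficients with odd $j$, padded with zeros. Even $t$ is symmetric.
\end{proof}

\section{Proof of Theorem~\ref{thm}}\label{app:main}

\subsection{The Error Recursion}

Let $\mb u_k=\mb V\T\mb p_k$ and $\mb v_k=\mb r_{2k}-\mb x^0$. With componentwise operations in $\mb f_2$, define
\[
\mb f_1(\mb p,\gamma)=\mb g_1(\mb x^0+\mb p,\gamma)-\mb x^0,\qquad
\mb f_2(\mb q,\gamma)=\frac{\gamma_w\mb s\bm\xi+\gamma\mb q}{\gamma_w\mb s^2+\gamma}.
\]
Substituting \eqref{eq:model} into $\mb g_2$ gives $\hat{\mb x}_{2k}-\mb x^0=\mb V\mb f_2(\mb q_k,\gamma_{2k})$. Thus, as in \cite{RSF}, the iteration \eqref{eq:vamp} becomes
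\begin{equation}\label{eq:rec}
\begin{aligned}
\mb p_k&=\mb V\mb u_k,&\qquad \mb v_k&=\frac{\mb f_1(\mb p_k,\gamma_{1k})-\alpha_{1k}\mb p_k}{1-\alpha_{1k}},\\
\mb q_k&=\mb V\T\mb v_k,& \mb u_{k+1}&=\frac{\mb f_2(\mb q_k,\gamma_{2k})-\alpha_{2k}\mb q_k}{1-\alpha_{2k}}.
\end{aligned}
\end{equation}
Positivity of the $\gb_{ik}$ forces $\ab_{2k}\in(0,1)$. So $s$ is not identically zero, and \eqref{eq:EA2} gives $\tau_{1,k+1}>0$.

For any standard $[\mb z_1\cdots\mb z_K]$ with $K\ge2$, and $(\gamma,\tau)=(\gb_{ik},\tau_{ik})$, we have
\begin{equation}\label{eq:gauss}
|\mb f_i(\sqrt\tau\mb z_1,\gamma)|^2\to\Ec_i(\gamma,\tau),\qquad
\ip{\mb z_j,\mb f_i(\sqrt\tau\mb z_1,\gamma)}\to\sqrt\tau\,\Ac_i(\gamma,\tau)\,1_{\{j=1\}}.
\end{equation}
For $i=2$ this is the law of large numbers for i.i.d.\ terms with all moments finite. For $i=1$ the first limit is \eqref{eq:EA1}. For the second, apply Definition~\ref{def:conv} to the pairs $(\sqrt\tau\mb z_1,\mb z_1\pm\mb z_j)$ with $j\ge2$, add and subtract, and use $\ip{\mb z_j,\mb x^0}\to0$. By Gaussian concentration given $W$, these limits do not depend on how the Gaussians for different $N$ are coupled.

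\subsection{The Induction}

The vector $\mb u_0=\mb V\T\mb p_0$ is $\Norm(0,\tau_{10}\mb I)$ and independent of $(W,\mb V)$. Apply Lemma~\ref{lem:haar} with $\Fc_0=\sigma(W,\mb u_0)$ to the queries $\mb u_0,\mb v_0,\mb u_1,\dots$, taking $K\ge2$ larger than the number of iterations considered. At half-iteration $ik$, let $\mb e$ be the answer $\mb p_k$ (if $i=1$) or $\mb q_k$ (if $i=2$). The induction hypothesis is
\begin{equation}\label{eq:H}
\mb e\approx\mb G_i\mb c\ \text{ for some random $\mb c$ with }\|\mb c\|^2\to\tau_{ik},\qquad \gamma_{ik}\to\gb_{ik}.
\end{equation}
It holds for $ik=10$ by Lemma~\ref{lem:haar}, since $\mb u_0$ is independent of $\mb G_2$. Assume it at $ik$, and drop the subscript $ik$.

\emph{Step 1: Gaussianity.} Choose an orthogonal $\mb O$ whose first column is $\mb c/\|\mb c\|$, or $\mb O=\mb I$ if $\mb c=0$. By Lemma~\ref{lem:rot}, $\mb G_i\mb O\approx\mb Z$ for a standard $\mb Z=[\mb z_1\cdots\mb z_K]$. Hence $\mb e\approx\sqrt\tau\mb z_1$, which is part (a).

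\emph{Step 2: Error and orthogonality.} We have $\mb f_i(\mb e,\gamma)\approx\mb f_i(\sqrt\tau\mb z_1,\gb)$, by Definition~\ref{def:lip} if $i=1$, and by the formula for $\mb f_2$ and $\gb>0$ if $i=2$. So \eqref{eq:gauss} gives $|\hat{\mb x}-\mb x^0|^2\to\Ec_i(\gb,\tau)$. For $\mb d=\mb f_i(\mb e,\gamma)-\ab\,\mb e$, it also gives $\mb Z\T\mb d/N\to0$ and the limit of $|\mb d|^2$. Since $\mb G_i\approx\mb Z\mb O\T$,
\begin{equation}\label{eq:orth}
\mb G_i\T\mb d/N\to0,\qquad |\mb d|^2\to\Ec_i(\gb,\tau)-\ab^2\tau.
\end{equation}

\emph{Step 3: The scalars.} We have $\alpha\to\ab$. For $i=2$, this follows from $\alpha=N^{-1}\sum_n\gamma/(\gamma_ws_n^2+\gamma)$, the law of large numbers and $\gamma\to\gb>0$. For $i=1$, it follows from Step~1 if the divergence is stable, and from Appendix~\ref{app:div} if the denoiser is non-scalar. Since $\ab\in(0,1)$, also $\eta\to\eb$ and $\gamma_{ik+}\to\gb_{ik+}$. This completes part (b).

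\emph{Step 4: The next half-iteration.} By \eqref{eq:rec}, the next query is $\approx\mb d/(1-\ab)$. By \eqref{eq:orth}, it is asymptotically orthogonal to $\mb G_i$ and its squared length tends to $\tau_{ik+}$. Lemma~\ref{lem:haar} now gives \eqref{eq:H} at $ik+$, which closes the induction.

Part (c) is the calculation of \cite[Theorem~2]{RSF}. In the matched case, $\Ec_i(\gamma,1/\gamma)=\Ac_i(\gamma,1/\gamma)/\gamma$ also holds for $i=2$, by \eqref{eq:EA2}. So $\tau=1/\gb$ implies $\Ec_i=\ab/\gb=1/\eb$ and $\tau_{ik+}=\ab/(\gb(1-\ab))=1/\gb_{ik+}$. \qed

\section{The Divergence of a Non-Scalar Denoiser}\label{app:div}

This appendix supplies Step~3 when the divergence is not assumed stable. We show that each answer contains a nonvanishing amount of fresh noise, and apply Stein's identity to that noise. The first lemma uses the Gaussian change of variables \cite{Ram}; see \cite[Appendix~B]{CCLZ} for a similar use.

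\begin{lemma}\label{lem:stein}
Let $\mb z\sim\Norm(0,\mb I)$. Let $\bm\phi:\R^N\to\R^N$ be independent of $\mb z$ and $L$-Lipschitz, with $|\bm\phi|\le L$ and $L$ fixed. Then $\Delta:=\ip{\nabla\bm\phi(\mb z)}-\ip{\mb z,\bm\phi(\mb z)}\to0$.
\end{lemma}
\begin{proof}
For $|\lambda|\le1/(2L)$, the map $\mb z\mapsto\mb z+\lambda\bm\phi(\mb z)$ is Lipschitz and injective. Changing variables,
\[
\E\Big[\det(\mb I+\lambda\nabla\bm\phi)\,e^{-N\lambda\ip{\mb z,\bm\phi}-N\lambda^2|\bm\phi|^2/2}\Big]\le1.
\]
For complex $|x|\le1/2$ we have $|\log(1+x)-x|\le|x|^2$. Applying this to the eigenvalues gives $\log\det(\mb I+\lambda\nabla\bm\phi)\ge N\lambda\ip{\nabla\bm\phi}-N\lambda^2L^2$. Thus $\E e^{N\lambda\Delta}\le e^{2N\lambda^2L^2}$. With $\lambda=\pm N^{-1/2}$ we get $\P(|\Delta|>N^{-1/4})\le2e^{2L^2-N^{1/4}}$, which is summable.
\end{proof}

Number the half-iterations by $t$, as in Lemma~\ref{lem:haar}. Separating the last term of \eqref{eq:expand}, write $\mb e_t=\mb h_t+\rho_t\mb b_t$ for odd $t$, and $\mb e_t=\mb h_t+\rho_t\mb a_t$ for even $t$. Here $\rho_t\ge0$ is the length of the Gram--Schmidt residual of $\mb m_t$. Both $\mb h_t$ and $\rho_t$ are $\Fc_{t-1}$-measurable. Let $\bm\Pi_t^\perp=\mb I-\bm\Pi_t$.

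\begin{lemma}\label{lem:alpha}
Let $t=2k+1$. If \eqref{eq:H} holds at $t$ and $\liminf\rho_t>0$, then $\alpha_{1k}\to\ab_{1k}$.
\end{lemma}
\begin{proof}
Let $\bm\theta(\mb z)$ be the point of the ball $\{|\mb x|\le1\}$ nearest to $2\bm\Pi_t^\perp\mb z$. This map is $2$-Lipschitz, and equals $\bm\Pi_t^\perp\mb z/|\bm\Pi_t^\perp\mb z|$ where $|\bm\Pi_t^\perp\mb z|>1/2$. Since $|\bm\Pi_t^\perp\bm\zeta_t|\to1$, eventually $\bm\theta(\bm\zeta_t)=\mb b_t$, and $\nabla\bm\theta(\bm\zeta_t)$ is $1+o(1)$ times an orthogonal projection of rank $N-t$. Put
\[
\bm\phi(\mb z)=\big[\mb f_1(\mb h_t+\rho_t\bm\theta(\mb z),\gamma_{1k})-\mb f_1(\mb h_t,\gamma_{1k})\big]/\rho_t,
\]
with $\bm\phi=0$ if $\rho_t=0$. This function is $\Fc_{t-1}$-measurable, so Lemma~\ref{lem:stein} applies at $\bm\zeta_t$ with $L=2L_1$. By the chain rule and $\|\nabla\mb g_1\|\le L_1$, we have $\ip{\nabla\bm\phi(\bm\zeta_t)}=\alpha_{1k}+o(1)$. The vectors $\mb h_t$ and $\mb f_1(\mb h_t,\gamma_{1k})$ are bounded and independent of $\bm\zeta_t$. So \eqref{eq:orth}, whose proof did not use Step~3, gives
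\[
\rho_t\ip{\bm\zeta_t,\bm\phi(\bm\zeta_t)}=\ip{\bm\zeta_t,\mb f_1(\mb p_k,\gamma_{1k})}+o(1)
=\ab_{1k}\ip{\bm\zeta_t,\mb p_k}+o(1)=\ab_{1k}\rho_t+o(1).
\]
Divide by $\rho_t$.
\end{proof}

With the SE values $(\ab,\gb,\tau)$ of half-iteration $t$ and a standard $[\mb z\ \mb z']$, define
\[
\mb F(\mb x)=\frac{\mb f_i(\mb x,\gb)-\ab\,\mb x}{1-\ab},\qquad
D_t=\lim|\mb F(\sqrt\tau\mb z)-\mb F(\sqrt\tau\mb z')|^2.
\]

\begin{lemma}\label{lem:rho}
If \eqref{eq:H} and Step~3 hold at $t$, and $\tau>0$, then $\rho_{t+1}^2\ge\rho_t^2D_t/(4\tau)-o(1)$.
\end{lemma}
\begin{proof}
Take $t$ odd; the even case is symmetric. With a fresh Gaussian vector $\bm\zeta'$, let $\mb x=\mb h_t+\rho_t\bm\zeta_t$ and $\mb x'=\mb h_t+\rho_t\bm\zeta'$. We bound $|\mb F(\mb x)-\mb F(\mb x')|$ from both sides.

Given $\Fc_{t-1}$, the vectors $\mb F(\mb x)$ and $\mb F(\mb x')$ are identically distributed Lipschitz images of Gaussians. By concentration, $\ip{\mb b_j,\mb F(\mb x)-\mb F(\mb x')}\to0$ for $j<t$, and $|\bm\Pi_t^\perp\mb F(\mb x)|-|\bm\Pi_t^\perp\mb F(\mb x')|\to0$. Moreover $\mb F(\mb x)\approx\mb m_{t+1}$, and $\ip{\mb b_t,\mb m_{t+1}}\to0$ by \eqref{eq:orth}. Therefore
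\[
|\mb F(\mb x)-\mb F(\mb x')|\le2|\bm\Pi_t^\perp\mb m_{t+1}|+o(1)=2\rho_{t+1}+o(1).
\]

For the other side, let $\bm\Gamma=[\mb G_i\ \bm\zeta']$. Fix $\mb c,\mb c'\in\R^{K+1}$ with $\|\mb c\|^2=\|\mb c'\|^2=\tau$ and $\kappa:=\mb c\T\mb c'/\tau\in[0,1]$. Given $W$, let $w_n$ be the mean squared length of the degree-$n$ Hermite component of $\mb z\mapsto\mb F(\sqrt\tau\mb z)$. Then
\[
\E\big[|\mb F(\bm\Gamma\mb c)-\mb F(\bm\Gamma\mb c')|^2\,\big|\,W\big]=2\sum_{n\ge1}(1-\kappa^n)w_n\ge(1-\kappa)\cdot2\sum_{n\ge1}w_n.
\]
By concentration, $2\sum_{n\ge1}w_n\to D_t$ and $|\mb F(\bm\Gamma\mb c)-\mb F(\bm\Gamma\mb c')|^2\ge(1-\kappa)D_t-o(1)$. Both sides are equicontinuous in $(\mb c,\mb c')$, so a finite net makes this uniform over the compact set of such pairs. By the construction in Lemma~\ref{lem:haar}, $(\mb x,\mb x')\approx(\bm\Gamma\mb c,\bm\Gamma\mb c')$ for a random such pair with $1-\kappa=\rho_t^2/\tau+o(1)$. Combining the two bounds proves the lemma.
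\end{proof}

Now let the denoiser be non-scalar. Then $D_t>0$ for $t=2k+1$, and hence $\tau_{2k}=\lim|\mb F(\sqrt{\tau_{1k}}\mb z)|^2\ge D_t/4>0$. For $t=2k+2$,
\[
D_t=\frac{2\tau_{2k}}{(1-\ab_{2k})^2}\,\mathrm{Var}\Big(\frac{\gb_{2k}}{\gamma_ws^2+\gb_{2k}}\Big).
\]
If $s$ is not constant, this is positive too. Since $\rho_1^2\to\tau_{10}>0$, Lemma~\ref{lem:rho} applied to the completed half-iterations gives $\liminf\rho_t>0$ at the current one. Lemma~\ref{lem:alpha} then gives Step~3.

If $s$ is constant, Lemma~\ref{lem:alpha} still covers $k=0$. For $k\ge1$, \eqref{eq:vamp} and \eqref{eq:rec} give exactly $\gamma_{1k}=\gamma_ws^2$ and $\mb p_k=\mb V\bm\xi/s$. This vector is $\Norm(0,\tau_{1k}\mb I)$ and independent of the signal, so Step~3 is \eqref{eq:EA1}. \qed

\section{Proof of Proposition~\ref{prop}}\label{app:ex}

Let $\mb x^0\sim\Norm(0,\mb I)$, let $s$ be uniform on $\{0,1\}$, and let $\gamma_w=\gamma_{w0}=2$ and $\tau_{10}=1$.

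\paragraph{Part (a).} Take $\mb g_1(\mb r,\gamma)=\mb r/2$ and $\gamma_{10}=2$. Then $|\hat{\mb x}_{10}-\mb x^0|^2\to1/2$, while $1/\eb_{10}=1/4$.

\paragraph{Part (b).} Take $\gamma_{10}=1$. We add two tiny ripples to $\mb r/2$, so that the divergence of the first steers $\mb r_{12}$ onto the steep parts of the second. Let $\beta_1,\beta_2$ be fixed smooth bumps with values in $[0,1]$, equal to $1$ near $1/2$ and $1/3$ respectively, with disjoint supports that avoid $1$. Let $\sigma$ be smooth and $1$-periodic, with $|\sigma'|\le1$ and $\sigma'=1$ on an interval of length $1/3$. Writing $r^{(n)}$ for the coordinates of $\mb r$, define
\[
\mb g_1(\mb r,\gamma)=\frac{\mb r}2+\beta_1(\gamma)\,\kappa N\psi(\mb r,\gamma)\,\sigma(r^{(1)}/\kappa)\,(1,0,\dots,0)\T+\beta_2(\gamma)\,\frac\epsilon4\sin(\mb r/\epsilon),
\]
where the sine is componentwise. For each $N$ we will choose, in this order, $\epsilon\in(0,1/N]$, a smooth compactly supported $\psi$ with values in $[0,1/N]$, and $\kappa>0$.

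If $\kappa$ is small enough, the ripples are uniformly Lipschitz and tend uniformly to zero. By Lemma~\ref{lem:stein}, their divergence at a Gaussian input also tends to zero. So Assumption~\ref{as} holds with the same limits as for $\mb r/2$. The SE is $\ab_{1k}=1/2$, $\gb_{1k}=\gb_{2k}=1/(k+1)$ and $\tau_{2k}=1$.

The matrix $\mb P=\mb A\T\mb A$ is a projection of rank $\delta N$ with $\delta\to1/2$, and the linear half-iteration is
\begin{equation}\label{eq:lin}
\mb r_{1,k+1}=\mb r_{2k}+(\mb A\T\mb y-\mb P\mb r_{2k})/\delta.
\end{equation}
Iteration $0$ gives $\mb r_{20}=0$, $\mb r:=\mb r_{11}=\mb A\T\mb y/\delta$ and $\gamma_{11}=2\delta/(3-2\delta)$. These do not depend on our choices. Note that $\mb P\mb r=\mb r$ and that $\gamma_{11}$ determines $\delta$. For small $\kappa$ we eventually have $|\alpha_{11}-1/2|\le2/N$. Hence $\gamma_{11}\to1/2$ and $\gamma_{12}\to1/3$, and with probability tending to one, $0<\delta<1$ and $\beta_1(\gamma_{11})=\beta_2(\gamma_{12})=1$.

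On that event, suppose $\sigma'(r^{(1)}/\kappa)=1$. As $\kappa\to0$ with $N$ fixed, $\alpha_{11}=1/2+\psi+O(\kappa)$, so \eqref{eq:vamp} and \eqref{eq:lin} give
\[
\mb r_{21}=-\frac{2\psi}{1-2\psi}\,\mb r+O(\kappa),\qquad
\mb r_{12}=c\,\mb r+O(\kappa),\qquad c=1+\Big(\frac1\delta-1\Big)\frac{2\psi}{1-2\psi}.
\]

Call $\mb x$ \emph{aligned} if $\cos(x^{(n)}/\epsilon)>1/2$ for all $n$. For each $\mb r$, the set $\{u\in\R:\cos(ur^{(n)})>1/2\text{ for all }n\}$ has bounded gaps, by almost periodicity. As $\psi$ ranges over $(0,1/N)$, $c$ covers an interval. So for all sufficiently small $\epsilon$, some value of $\psi$ makes $c\,\mb r$ aligned. For large $N$, fix $\epsilon$ so that this has probability at least $0.9$.

Alignment is an open condition. We can therefore select a rational value of $\psi$ measurably in $(\mb r,\gamma_{11})$, and approximate it in probability by a smooth compactly supported function that succeeds with probability at least $0.8$. Since $r^{(1)}$ has a density when $\delta>0$, the event $\sigma'(r^{(1)}/\kappa)=1$ has probability at least $0.33$ for large $N$ and small $\kappa$. Choosing $\kappa$ small enough, $\mb r_{12}$ is aligned and $\beta_2(\gamma_{12})=1$ with probability at least $0.1$ for all large $N$. On this event,
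\[
\alpha_{12}=\frac12+\frac1{4N}\sum_n\cos(r_{12}^{(n)}/\epsilon)>\frac58,
\]
whereas $\ab_{12}=1/2$. \qed

\end{document}
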